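\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\AR}{\Gamma_Q}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\het}{\operatorname{ht}}

\begin{document}

\title[Minimal pairs in the AR quiver of type D]{Coordinates on the Auslander-Reiten quiver of type D and minimal pairs of positive roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh proved that, for a Dynkin quiver of type $D$, all pairs of a positive root are minimal if and only if the root is multiplicity free. We give a short elementary proof of this theorem and of the exact numbers of minimal and non-minimal pairs. It uses coordinates in which the convex partial order is the componentwise order, so that all pairs, for all orientations, fit in one table. As applications, we recover from the same table Dorey's rule for the quiver Hecke algebra of type $D$ and the relation between minimality and poles of $R$-matrices.
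\end{abstract}

\maketitle

\section*{Introduction}

The simple modules over a quiver Hecke algebra of finite type are built from cuspidal modules, one for each positive root. These in turn are constructed recursively from \emph{minimal pairs} of roots \cite{BKM,Mc}. When the underlying convex order is adapted to a Dynkin quiver $Q$, the generalized quantum affine Schur-Weyl duality of Kang, Kashiwara and Kim \cite{KKK} relates the cuspidal modules to fundamental representations of a quantum affine algebra. The combinatorics on both sides is governed by the Auslander-Reiten (AR) quiver $\AR$, whose paths define a partial order $\prec_Q$ on the set $\Phi^+$ of positive roots.

A \emph{pair of} $\ga\in\Phi^+$ is a pair $(\al,\be)$ of positive roots with $\al+\be=\ga$ and $\al\prec_Q\ga\prec_Q\be$. It is \emph{minimal with respect to a total order} $<$ if no pair $(\al',\be')$ of $\ga$ satisfies $\al<\al'<\ga<\be'<\be$.

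\medskip\noindent
\textbf{Definition.} A pair is \emph{minimal} if it is minimal with respect to some total order refining $\prec_Q$, and \emph{non-minimal} otherwise. For $\ga=\sum_i n_i\al_i\in\Phi^+$, put $\Supp_{\ge k}(\ga)=\{i\mid n_i\ge k\}$. The root $\ga$ is \emph{multiplicity free} if $\Supp_{\ge2}(\ga)=\emptyset$.

\medskip
The following theorem is due to Oh \cite{OhD}. It settles the type $D$ case of his conjecture in \cite{OhA}.

\medskip\noindent
\textbf{Theorem.} \emph{Let $Q$ be any Dynkin quiver of type $D_n$ $(n\ge4)$ and let $\ga$ be a non-simple positive root. Then $\ga$ has exactly $|\Supp_{\ge1}(\ga)|-1$ minimal pairs and exactly $|\Supp_{\ge2}(\ga)|$ non-minimal pairs. In particular, every pair of $\ga$ is minimal if and only if $\ga$ is multiplicity free.}

\medskip
The proof in \cite{OhD} first locates the roots in $\AR$ through a study of sectional paths and swings, with cases according to the orientation of $Q$. It then treats the possible forms of $\ga$ and positions of its pairs in turn, using four special total orders. This analysis of $\AR$ was developed further in \cite{Oh19,KO}. Fujita \cite{Fuj} gave a type-free geometric computation of the related pole orders of $R$-matrices. We do not know of an earlier proof of the Theorem that avoids the analysis of swings.

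Our proof never locates the individual roots in $\AR$. We work in the whole repetition quiver, where the orientation affects the labels only through a signed permutation of the standard basis. All decompositions of $\ga$ can then be listed at once, and minimality becomes a comparison of integers. About $\AR$ we use only that it is convex and carries each positive root exactly once. No result of \cite{OhD} is assumed.

The coordinates themselves are of a familiar kind. They are close to the polygon models of Fomin-Zelevinsky \cite{FZ}, Schiffler \cite{Sch} and Chen-Zheng \cite{CZ}. They rest on the description of a Coxeter element as a signed permutation \cite{Car} and on reflection at a source \cite{BGP}. Oh's discovery that the roots in a swing share a summand corresponds to keeping one summand fixed in formula \eqref{eq:label} below. The seven rows of our table match the seven cases of Dorey's rule found by Chari and Pressley \cite{CP}. What we add is the use of these coordinates to decide minimality and to count pairs.

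In Section 1, we recall the AR-quiver and its orders and introduce the coordinates. In Section 2, we prove the Theorem. In Section 3, we deduce the applications in \cite{OhD} to Dorey's rule and to denominators in type $D_n^{(1)}$. The representation theory quoted there is not used in the first two sections.

\section{Combinatorial description of AR-quivers of finite type $D$}

Throughout, $n\ge4$ and $N=n-1$, so the Coxeter number is $2N$. We take
\[
\al_i=\ve_i-\ve_{i+1}\ \ (i<n),\qquad \al_n=\ve_{n-1}+\ve_n,\qquad \Phi^+=\{\ve_r\pm\ve_t\mid r<t\}.
\]
The simple reflections $s_i$ permute the \emph{signed basis vectors} $\pm\ve_1,\dots,\pm\ve_n$. The involution $i\mapsto i^*$ of the Dynkin diagram is defined by $w_0\al_i=-\al_{i^*}$.

\subsection{Auslander-Reiten quiver.}
Choose a height function $\xi$ on $Q$, that is, integers with $\xi_j=\xi_i-1$ for every arrow $i\to j$. After adding a constant, we may assume that $\xi_n$ is even. The \emph{repetition quiver} $\Z Q$ has vertices $(i,p)$ with $p\equiv\xi_i \pmod 2$, and arrows $(i,p)\to(j,p+1)$ for adjacent $i,j$. It does not depend on $Q$ or $\xi$. We call $i$ the \emph{level} of $(i,p)$.

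List the vertices of $Q$ as $i_1,\dots,i_n$ so that all arrows point forward, and set
\[
\tau=s_{i_1}\cdots s_{i_n},\qquad \eta_{i_k}=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}.
\]
These do not depend on the list. We label every vertex of $\Z Q$ by a root, positive or negative:
\[
\rho(i,\xi_i-2m)=\tau^m\eta_i\qquad(m\in\Z).
\]
The AR-quiver $\AR$ is the full subquiver on the vertices $(i,p)$ with
\begin{equation}\label{eq:AR}
\xi_{i^*}-2N<p\le\xi_i .
\end{equation}
It is classical that $\rho$ maps these vertices bijectively onto $\Phi^+$ (see \cite{Gab,Bed,HL}). We identify each positive root with its vertex in $\AR$.

\subsection{Orders on $\Phi^+$.}
For distinct vertices of $\Z Q$, write $v\prec w$ if there is a path from $w$ to $v$. Along an arrow, neither $p-\xi_i$ nor $p-\xi_{i^*}$ decreases. Hence \eqref{eq:AR} shows that $\AR$ is convex:
\begin{equation}\label{eq:convex}
v\preceq u\preceq w\ \text{ and }\ v,w\in\AR\quad\Longrightarrow\quad u\in\AR .
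\end{equation}
So the order $\prec_Q$, which is defined by paths inside $\AR$, is the restriction of $\prec$. Its total refinements are the convex orders of the reduced expressions of $w_0$ adapted to $Q$ \cite{Bed}.

For two pairs of $\ga$, we say that $(\al',\be')$ lies \emph{inside} $(\al,\be)$ if $\al\prec\al'$ and $\be'\prec\be$. The easy half of the next lemma is also noted in \cite{OhD}.

\begin{lemma}\label{lem:inside}
A pair of $\ga$ is minimal if and only if no pair of $\ga$ lies inside it.
\end{lemma}

\begin{proof}
A pair inside $(\al,\be)$ prevents minimality for every refinement of $\prec_Q$. Conversely, list first the positive roots $\delta\not\succeq\al$, then those with $\al\preceq\delta\preceq\be$, and then the rest, ordering each block compatibly with $\prec_Q$. The first block is a lower set and the last is an upper set, so this total order refines $\prec_Q$. The middle block starts with $\al$ and ends with $\be$. Thus any pair with $\al<\al'<\ga<\be'<\be$ lies inside $(\al,\be)$.
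\end{proof}

\subsection{Coordinates.}
For $i\le n-2$, denote the vertex $(i,p)$ by $[a,b]$, where
\begin{equation}\label{eq:coord}
b-a=N-i,\qquad a+b=-p .
\end{equation}
Denote $(n,-2a)$ by $[a,a]^\sigma$ and $(n-1,-2a)$ by $[a,a]^{-\sigma}$, where $\sigma=(-1)^a$. The vertices of $\Z Q$ are thus the integer points of the strip $0\le b-a\le N-1$, each diagonal point being taken with both signs. We omit the sign when it plays no role.

\begin{proposition}\label{prop:coord}\hfill
\begin{enumerate}
\item[(a)] $[a,b]\prec[a',b']$ if and only if $a\le a'$, $b\le b'$ and $(a,b)\ne(a',b')$.
\item[(b)] There are vectors $f$ and $e_a$ $(a\in\Z)$ such that $e_{a+N}=-e_a$, the vectors $\pm e_1,\dots,\pm e_N,\pm f$ are all the signed basis vectors, and
\begin{equation}\label{eq:label}
\rho[a,b]=e_a+e_b\ \ (a<b),\qquad \rho[a,a]^\pm=e_a\pm f .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
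(a) The arrows are exactly the moves that lower one coordinate by $1$, whatever the signs. So it suffices to join two componentwise comparable points by a monotone lattice path in the strip. To move from $(a,b)$ toward $(a',b')$, raise $b$ if $a=a'$, raise $a$ if $b=b'$, and otherwise make whichever move stays in the strip.

(b) First let $\xi_i=N-i$ for $i<n$ and $\xi_n=0$. Then $\tau=s_1\cdots s_n$ acts by
\[
\ve_1\mapsto\ve_2\mapsto\cdots\mapsto\ve_N\mapsto-\ve_1,\qquad \ve_n\mapsto-\ve_n .
\]
Put $e_a=\tau^a\ve_1$ and $f=\ve_n$. For $i\le n-2$, the vertex $(i,\xi_i)=[i-N,0]$ has label $\eta_i=\ve_1-\ve_{i+1}=e_{i-N}+e_0$. The vertices $[0,0]^\pm$ have labels $\ve_1\pm\ve_n=e_0\pm f$. Lowering $p$ by $2$ raises both coordinates by $1$, switches the sign, and applies $\tau$ to the label. This proves \eqref{eq:label} for this $\xi$.

Now let $\xi$ be arbitrary, let $i$ be a source, and lower $\xi_i$ by $2$. This replaces a list $i,i_2,\dots,i_n$ by $i_2,\dots,i_n,i$. So it replaces $\tau$ by $s_i\tau s_i$, $\eta_i$ by $s_i\tau\eta_i$, and $\eta_j$ by $s_i\eta_j$ for $j\ne i$. Hence it replaces $\rho$ by $s_i\circ\rho$, which does not affect the truth of (b). Any two height functions $\xi,\xi'$ are linked by such moves and their inverses. Indeed, among the $i$ with $\xi_i>\xi'_i$, one with the largest $\xi_i$ is a source for $\xi$, and lowering it brings $\xi$ closer to $\xi'$.
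\end{proof}

Let $T$ be the automorphism of $\Z Q$ that adds $N$ to both coordinates and switches the sign. Then $v\prec Tv$ and $\rho(Tv)=-\rho(v)$. By \eqref{eq:label}, the vertices with a given label form a single $T^2$-orbit.

\begin{lemma}\label{lem:window}
Let $v\in\AR$ and $w\in\Z Q$.
\begin{enumerate}
\item[(a)] If $Tv\preceq w$ or $w\preceq T^{-1}v$, then $w\notin\AR$.
\item[(b)] If $T^{-1}v\preceq w\preceq Tv$, then $w\in\AR$ if and only if $\rho(w)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices $T^{\pm1}v$ have negative labels, so (a) follows from \eqref{eq:convex}. If $\rho(w)$ is positive, then $T^{2m}w\in\AR$ for some $m$. In the situation of (b), part (a) forces $m=0$.
\end{proof}

\section{Pairs of a positive root and their minimality}

Fix $\ga\in\Phi^+$ and write $\ga=u+u'$ with signed basis vectors $u,u'$. The decompositions of $\ga$ into two roots, positive or not, are
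\begin{equation}\label{eq:dec}
\ga=(u+w)+(u'-w),
\end{equation}
where $w$ is any signed basis vector other than $\pm u,\pm u'$. The vertex of $\ga$ is $[a,b]$ with $a<b$, or $[a,a]^\sigma$. We take $u=e_a$, and $u'=e_b$ or $u'=\sigma f$ respectively. By \eqref{eq:label}, the following table lists each decomposition once, as a pair of vertices.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
\ga&\text{type}&w&\text{range of }c&\al&\be\\ \hline
{[a,b]}&\mathrm{I}&\pm f& &[a,a]^\pm&[b,b]^\mp\\
&\mathrm{II}&e_c&a<c<b&[a,c]&[b,c+N]\\
&\mathrm{III}&-e_c&a<c<b&[c-N,a]&[c,b]\\
&\mathrm{IV}&e_c&b<c<a+N&[c-N,b]&[a,c]\\
&\mathrm{V}&-e_c&b<c<a+N&[c-N,a]&[b,c]\\ \hline
{[a,a]^\sigma}&\mathrm{VI}&e_c&a<c<a+N&[c-N,c-N]^\sigma&[a,c]\\
&\mathrm{VII}&-e_c&a<c<a+N&[c-N,a]&[c,c]^\sigma
\end{array}
\end{equation}
Every entry satisfies $T^{-1}\ga\prec\al\prec\ga\prec\be\prec T\ga$. By Lemma \ref{lem:window} (b), a vertex in the table therefore lies in $\AR$ exactly when its label is positive. So \emph{the pairs of $\ga$ are the entries whose two vertices lie in $\AR$}.

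\begin{proposition}\label{prop:V}
A pair of $\ga$ is non-minimal if and only if it is of type {\rm V}.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:inside} and Proposition \ref{prop:coord} (a). For a pair of type V, we have
\[
[c-N,a]\prec[a,a]^+\prec[b,b]^-\prec[b,c].
\]
By \eqref{eq:convex}, the two middle vertices form a pair of $\ga$, and it lies inside the given one.

Conversely, suppose that $(\al',\be')$ lies inside $(\al,\be)$. The two pairs have different types, because both vertices in a row increase with $c$, and the two vertices $[a,a]^\pm$ are incomparable. We exclude every type of $(\al,\be)$ other than V.
\begin{itemize}
\item In types I and II, the first coordinate of $\al'$ is at least $a$, so $(\al',\be')$ is of type I or II. In types I and III, the second coordinate of $\be'$ is at most $b$, so $(\al',\be')$ is of type I or III. Together these exclude type I. They also exclude II and III, since $[a,c]\not\prec[a,a]$ and $[b,b]\not\prec[c,b]$.
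\item In type IV, the second coordinate of $\al'$ is at least $b$. This happens only in type IV.
\item In type VI, we would have $\be'=[c',c']\prec[a,c]$. In type VII, we would have $[c-N,a]\prec[c'-N,c'-N]=\al'$. Both contradict $a<c'<a+N$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:count}
The number of pairs of $\ga$ of type {\rm V} is $|\Supp_{\ge2}(\ga)|$.
\end{proposition}

\begin{proof}
Let $J$ be the set of signed basis vectors $w\ne\pm u,\pm u'$, taken up to sign, for which all four roots $u\pm w$, $u'\pm w$ are positive. Thus $w\in J$ means that the entries of \eqref{eq:table} for $w$ and $-w$ are both pairs. If $\ga=\ve_r-\ve_t$, then $J=\emptyset$. If $\ga=\ve_r+\ve_t$ with $r<t$, then $J=\{\ve_l\mid l>t\}$. In the first case $\Supp_{\ge2}(\ga)$ is empty, and in the second it is $\{i\mid t\le i\le n-2\}$. Hence
\begin{equation}\label{eq:J}
|\Supp_{\ge2}(\ga)|=\max(|J|-1,0).
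\end{equation}

Let $\ga=[a,a]^\sigma$, so that there are no pairs of type V. If $e_c,e_{c'}\in J$ with $a<c<c'<a+N$, then $[c-N,c-N]^\sigma$ and $[c',c']^\sigma$ lie in $\AR$. This contradicts Lemma \ref{lem:window} (a). So $|J|\le1$, and \eqref{eq:J} is zero.

Let $\ga=[a,b]$ with $a<b$. For $a<c<b$, we have $T[c-N,a]\prec[b,c+N]$, so $e_c\notin J$ by Lemma \ref{lem:window} (a). Now let $b<c<a+N$. If $e_c\in J$, then the entry of type V with parameter $c$ is a pair. Conversely, suppose that this entry is a pair. The entries of type I, and the entry of type IV with parameter $c$, have their vertices between $[c-N,a]$ and $[b,c]$. They are pairs by \eqref{eq:convex}, so both $f$ and $e_c$ belong to $J$. Therefore, if there are $m$ pairs of type V, then $|J|=m+1$ when $m>0$, and $J\subset\{f\}$ when $m=0$. In either case \eqref{eq:J} equals $m$.
\end{proof}

\begin{proof}[Proof of the Theorem]
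By Propositions \ref{prop:V} and \ref{prop:count}, $\ga$ has $|\Supp_{\ge2}(\ga)|$ non-minimal pairs. This already gives the last assertion. By \eqref{eq:dec}, the total number of pairs is $t-r-1$ for $\ga=\ve_r-\ve_t$, and $(t-r-1)+2(n-t)$ for $\ga=\ve_r+\ve_t$ with $r<t$. In both cases this number is
\[
\het(\ga)-1=|\Supp_{\ge1}(\ga)|+|\Supp_{\ge2}(\ga)|-1 .
\]
So $\ga$ has $|\Supp_{\ge1}(\ga)|-1$ minimal pairs.
\end{proof}

In particular, the root $\ve_r+\ve_t$ with $r<t\le n-2$ has exactly $n-t-1$ non-minimal pairs.

\begin{example}
Let $Q$ be the quiver of type $D_4$ with arrows $3\to2$, $2\to1$, $2\to4$, and let $\xi_3=0$. Then $(e_0,e_1,e_2,f)=(-\ve_4,\ve_2,\ve_1,-\ve_3)$, and $\AR$ is
\[
\xymatrix@R=1.5ex@C=2.5ex{
{[2,4]}\ar[dr]&&{[1,3]}\ar[dr]&&{[0,2]}\ar[dr]\\
&{[2,3]}\ar[ur]\ar[dr]\ar[ddr]&&{[1,2]}\ar[ur]\ar[dr]\ar[ddr]&&{[0,1]}\ar[dr]\\
&&{[2,2]^-}\ar[ur]&&{[1,1]^+}\ar[ur]&&{[0,0]^-}\\
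{[3,3]^-}\ar[uur]&&{[2,2]^+}\ar[uur]&&{[1,1]^-}\ar[uur]
}
\]
The highest root $\ve_1+\ve_2=[1,2]$ has the minimal pairs $([1,1]^\pm,[2,2]^\mp)$ of type I and $([0,2],[1,3])$ of type IV. Its only non-minimal pair is $([0,1],[2,3])=(\ve_2-\ve_4,\ve_1+\ve_4)$, of type V.
\end{example}

\section{Applications: Dorey's rule and denominators}

\subsection{The generalized quantum affine Schur-Weyl duality.}
We follow the conventions of \cite{KKK} and \cite[\S2]{OhD}. Let $V(\varpi_i)_z$ be the fundamental $U_q'(D_n^{(1)})$-modules. For a positive root $\delta$ at the vertex $(i,p)$ of $\AR$, set $V_Q(\delta)=V(\varpi_i)_{(-q)^p}$. We quote four published results.

\smallskip\noindent
(A) \emph{Dorey's rule} (\cite{CP}; see also \cite[Appendix A]{KKK}). For any $p\in\Z$, there is a surjection
\[
V(\varpi_i)_{(-q)^{p+x}}\otimes V(\varpi_j)_{(-q)^{p+y}}\twoheadrightarrow V(\varpi_k)_{(-q)^p}
\]
in each of the following cases, where congruences are modulo $2$.
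\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c}
&\text{condition}&(x,y)\\ \hline
\mathrm{I}&k\le n-2<i,j,\quad i-j\equiv n-k&(k-N,\ N-k)\\
\mathrm{II}&j=i+k\le n-2&(j-2N,\ i)\\
\mathrm{III}&i=j+k\le n-2&(-j,\ 2N-i)\\
\mathrm{IV}&k=i+j\le n-2&(-j,\ i)\\
\mathrm{V}&i,j,k\le n-2,\quad i+j+k=2N&(-j,\ i)\\
\mathrm{VI}&i\le n-2<j,k,\quad j-k\equiv i&(i-N,\ 2i)\\
\mathrm{VII}&j\le n-2<i,k,\quad i-k\equiv j&(-2j,\ N-j)
\end{array}
\]

\smallskip\noindent
(B) \emph{Denominators} \cite[Appendix A]{KKK}. The denominator of the normalized $R$-matrix between $V(\varpi_i)$ and $V(\varpi_j)$ is $d_{i,j}(z)=\prod_m(z-(-q)^m)$. Here $m$ runs over the following:
\begin{itemize}
\item if $i,j\le n-2$, the two progressions of step $2$
\begin{equation}\label{eq:prog}
|i-j|+2,\ \dots,\ i+j\qquad\text{and}\qquad 2N-i-j+2,\ \dots,\ 2N-|i-j|,
\end{equation}
a common term being counted twice;
\item if $l=\min(i,j)\le n-2<\max(i,j)$, the numbers $N-l+2,N-l+4,\dots,N+l$;
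\item if $i,j>n-2$, the numbers $2l$ with $1\le l\le N$ and $l\equiv i-j+1\pmod 2$.
\end{itemize}

\smallskip\noindent
(C) \emph{The duality functor} \cite{KKK}. There is an exact functor $\mathcal F_Q$ from finite dimensional graded modules over a quiver Hecke algebra of type $D_n$ to $U_q'(D_n^{(1)})$-modules. It takes convolution products $\circ$ to tensor products. It sends simple modules to simple modules, injectively on isomorphism classes up to grading shift, and every $V_Q(\delta)$ arises in this way. Let $S_Q(\delta)$ be a simple module with $\mathcal F_Q(S_Q(\delta))\simeq V_Q(\delta)$.

\smallskip\noindent
(D) \emph{Simple heads} \cite{KKKO}. If $M\otimes M$ and $M'$ are simple, then $M\otimes M'$ has a simple head. This applies when $M$ is a fundamental module \cite{AK,Kas}.

\subsection{Dorey's rule on $\AR$.}

\begin{theorem}[Oh \cite{OhD}]
Let $(\al,\be)$ be a pair of $\ga$, with $\be$ at the vertex $(i,p_\be)$ and $\al$ at the vertex $(j,p_\al)$.
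\begin{enumerate}
\item[(a)] There are surjections $V_Q(\be)\otimes V_Q(\al)\twoheadrightarrow V_Q(\ga)$ and, up to grading shift, $S_Q(\be)\circ S_Q(\al)\twoheadrightarrow S_Q(\ga)$.
\item[(b)] The polynomial $d_{i,j}(z)$ has a zero at $z=(-q)^{p_\al-p_\be}$. It is simple if $(\al,\be)$ is minimal, and double otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\ga$ be at $(k,p)$, and put $x=p_\be-p$ and $y=p_\al-p$. In types I--V we have $k=N+a-b$. Applying \eqref{eq:coord} to \eqref{eq:table} gives the following values, where $*$ stands for $n-1$ or $n$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
&i&j&x&y\\ \hline
\mathrm{I}&*&*&a-b&b-a\\
\mathrm{II}&b-c&N+a-c&a-c-N&b-c\\
\mathrm{III}&N-b+c&c-a&a-c&N+b-c\\
\mathrm{IV}&N+a-c&c-b&b-c&N+a-c\\
\mathrm{V}&N+b-c&c-a&a-c&N+b-c\\
\mathrm{VI}&N+a-c&*&a-c&2(N+a-c)\\
\mathrm{VII}&*&c-a&2(a-c)&N+a-c
\end{array}
\]
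Each row satisfies the case of (A) with the same number. The congruences hold because $[a,a]^\sigma$ and $[a',a']^{\sigma'}$ have the same level exactly when $\sigma\sigma'=(-1)^{a-a'}$. This gives the first surjection.

Let $L$ be a simple quotient of $S_Q(\be)\circ S_Q(\al)$. By (C), $\mathcal F_Q(L)$ is a simple quotient of $V_Q(\be)\otimes V_Q(\al)$, so it is $V_Q(\ga)$ by (D). By (C) again, $L\simeq S_Q(\ga)$ up to grading shift.

(b) We look for $p_\al-p_\be=y-x$ in the lists of (B). In types I, VI and VII it equals $2(N-k)$, $N+i$ and $N+j$ respectively, and it occurs once. In types II and III it equals $2N-|i-j|$. This is the last term of the second progression in \eqref{eq:prog}, and it exceeds $i+j$, so it occurs once. In types IV and V it equals $i+j$, the last term of the first progression. It belongs to the second progression exactly when $i+j>N$. This fails in type IV, where $i+j=k$, and holds in type V, where $i+j=2N-k$. So the zero is double precisely in type V, and Proposition \ref{prop:V} completes the proof.
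\end{proof}

\end{document}
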